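# A short proof of the Currier–Shahriari theorem on 3-cluster-free families of subspaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Currier and Shahriari proved that, for $2\le k\le n/2$, a family of $k$-dimensional subspaces of $\mathbb F_q^n$ with no covering triple is no larger than a star, and that only stars attain this size when $n>2k$. We give a self-contained proof by averaging and double counting. It yields both the bound and the uniqueness of stars for all $n\ge 2k-1$.

## 1. Introduction

Let $V$ be an $n$-dimensional vector space over $\mathbb F_q$. A *$j$-space* is a $j$-dimensional subspace, and a *point* is a $1$-space. Write $[j]=(q^j-1)/(q-1)$, and let $\binom nj_q$ be the number of $j$-spaces of $V$. A *star* is the family of all $k$-spaces containing a fixed point. It has $\binom{n-1}{k-1}_q$ members.

Three distinct $k$-spaces $A,B,C$ form a *covering triple* if
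$$A=(A\cap B)\oplus(A\cap C).$$
Distinctness is automatic when both summands are nonzero. Three distinct $k$-spaces form a *$3$-cluster* if $A\cap B\cap C=0$ and $\dim(A+B+C)\le 2k$. Every covering triple is a $3$-cluster, and a star contains neither configuration.

**Theorem.** *Let $k\ge2$ and $n\ge 2k-1$. If a family $\mathcal F$ of $k$-spaces of $V$ contains no covering triple, then*
$$|\mathcal F|\le\binom{n-1}{k-1}_q,$$
*with equality if and only if $\mathcal F$ is a star. In particular, this holds if $\mathcal F$ contains no $3$-cluster.*

### Previous results

For sets, the $3$-cluster problem was solved by Frankl and Füredi [4] for large $n$ and by Mubayi [10] in general. It was extended by Currier [2] and by Wu and Feng [11].

For subspaces, Currier and Shahriari [3] proved the bound above for $n\ge2k$ and the uniqueness of stars for $n>2k$. Theirs is the only proof I know of. It sorts the family into layers relative to a fixed member, using auxiliary members for the spaces that meet the fixed one trivially. It then bounds layers $i$ and $k-i$ together, using the Erdős–Ko–Rado theorem for vector spaces, an inequality of Gerbner and Patkós [6], and Hall's theorem. Equality requires a further case analysis and the uniqueness part of the Erdős–Ko–Rado theorem.

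When $n\le 2k$, the dimension condition in a $3$-cluster is automatic. There the statement for $3$-clusters also follows from the theorem of Chowdhury and Patkós [1] on $3$-wise intersecting families.

### What is new

The proof below consists of two short lemmas about points of large degree and one double count. It needs no pairing of layers, no matching theorem and no Gerbner–Patkós inequality. The equality case is read off from the same count.

The only standard result it uses is the Erdős–Ko–Rado inequality for vector spaces [5, 8]:

> **(EKR)** If $m\ge 2r\ge 2$, then a family of $r$-spaces of an $m$-dimensional space over $\mathbb F_q$ with pairwise nonzero intersections has at most $\binom{m-1}{r-1}_q$ members.

We need only an easy special case, which is proved in Section 3. Thus the argument depends on no outside theorem.

The result is also slightly stronger than that of [3]. It includes uniqueness for $n=2k$, which [3] leaves unproved, and the whole case $n=2k-1$.

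### Borrowed ideas

The covering triple in Step 3 of Lemma 1 is the one used in [3]. Here a random chain lets us use it in all dimensions at once. The weights in Lemma 2 adapt a standard way of counting sets that have a $(k-1)$-subset of their own (see [4, 9]). Summing local bounds over links is a method used for sets by Currier [2]. The base case in Section 3 is the spread argument of Greene and Kleitman [7].

## 2. Proof of the theorem

For a subspace $S$, its *degree* $d(S)$ is the number of members of $\mathcal F$ containing $S$. Put
$$T=\binom{n-2}{k-2}_q,$$
and call a point $p$ *heavy* if $d(p)>T$. In a star, the common point is heavy and every other point has degree exactly $T$. The product formula for Gaussian coefficients gives
$$\binom{n-1}{k-2}_q=\frac{[n-1]}{[n-k+1]}\,T,\qquad \binom{n-1}{k-1}_q=\frac{[n-1]}{[k-1]}\,T.$$

**Lemma 1.** *If $p$ is a heavy point of $C\in\mathcal F$, then every hyperplane of $C$ not containing $p$ has degree $1$.*

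*Proof.* Suppose that such a hyperplane lies in a second member $A$. Then it equals $A\cap C$, so $p\not\subseteq A$. We show that $d(p)\le T$, which is a contradiction.

*Step 1: every member containing $p$ meets $A$.* If $p\subseteq B\in\mathcal F$ and $B\cap A=0$, then $C=(C\cap A)\oplus(C\cap B)$ gives a covering triple. So each member containing $p$ lies in exactly one of the classes
$$\Omega_X=\{\,k\text{-spaces } B\subseteq V:\ p\subseteq B,\ B\cap A=X\,\},$$
where $X$ ranges over the nonzero proper subspaces of $A$.

*Step 2: sample one space from each class.* Choose uniformly at random a chain
$$p=D_1\subset D_2\subset\dots\subset D_{k-1},\qquad \dim D_j=j,\qquad D_{k-1}\cap A=0.$$
Such chains exist because $n\ge2k-1$. Put
$$B_X=X\oplus D_{k-\dim X}\in\Omega_X.$$
The linear automorphisms of $V$ that fix $A+p$ pointwise preserve the distribution of the chain. They act transitively on $\Omega_X$, since all spaces in $\Omega_X$ have the same dimension and meet $A+p$ in the same subspace $X+p$. Hence $B_X$ is uniformly distributed in $\Omega_X$.

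Let $\mathcal G$ be the union of those classes $\Omega_X$ for which $B_X\in\mathcal F$. Then
$$\mathbb E\,|\mathcal G|=\sum_X|\Omega_X|\cdot\frac{|\mathcal F\cap\Omega_X|}{|\Omega_X|}=d(p).$$

*Step 3: $|\mathcal G|\le T$ for every chain.* Suppose that $B_X,B_Y\in\mathcal F$ and $X\cap Y=0$, where $\dim X\ge\dim Y$. Intersecting inside $A\oplus D_{k-1}$ gives $B_X\cap B_Y=D_{k-\dim X}$. Therefore
$$B_X=(B_X\cap A)\oplus(B_X\cap B_Y)$$
with both summands nonzero. This is a covering triple, so no such $X,Y$ exist.

Thus any two spaces in $\mathcal G$ share a point of $A$, in addition to $p$. Their images in $V/p$ are $(k-1)$-spaces that share a point of the $k$-space $(A+p)/p$. Since $n-1\ge2(k-1)$, (EKR) gives $|\mathcal G|\le T$. Taking expectations gives $d(p)\le T$. ∎

**Lemma 2.** *If $p$ is heavy, then fewer than $T$ members of $\mathcal F$ contain both $p$ and some other heavy point.*

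*Proof.* Give each member $B$ containing $p$ the positive weight
$$w(B)=\sum_{\substack{p\subseteq H\subset B\\ \dim H=k-1}}\frac1{d(H)}.$$
Each $(k-1)$-space containing $p$ contributes either $0$ or $1$ to the total weight. So the total weight is at most
$$\binom{n-1}{k-2}_q=\frac{[n-1]}{[n-k+1]}\,T.\tag{1}$$

Suppose that $B$ contains another heavy point $p'$. Of the $[k-1]$ hyperplanes of $B$ containing $p$, exactly $[k-2]$ contain $p'$. These have degree at most $[n-k+1]$, as every $(k-1)$-space does. The other $q^{k-2}$ have degree $1$, by Lemma 1 applied to $p'$. Hence
$$w(B)\ge q^{k-2}+\frac{[k-2]}{[n-k+1]}=\frac{[n-1]}{[n-k+1]}.$$
So $T$ such members would already use up the bound (1). This is impossible, because more than $T$ members contain $p$ and each has positive weight. ∎

**Proof of the Theorem.** Fix a point $v$ of maximum degree. Call a point $p$ of a member $B$ *special for $B$* if $p=v$ or if $p$ is the only heavy point of $B$. If any point is heavy then $v$ is heavy, so each member has at most one special point.

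Count the pairs $(p,B)$ in which $B\in\mathcal F$ and $p$ is a point of $B$ that is not special for $B$. Each member lies in at least $[k]-1$ pairs. On the other hand:

- the point $v$ lies in no pair;
- a point that is not heavy lies in at most $T$ pairs, by definition;
- a heavy point lies in fewer than $T$ pairs, by Lemma 2.

Therefore
$$([k]-1)\,|\mathcal F|\le([n]-1)\,T.\tag{2}$$
Since $[j]-1=q[j-1]$, this says that
$$|\mathcal F|\le\frac{[n-1]}{[k-1]}\,T=\binom{n-1}{k-1}_q.$$

If equality holds in (2), then every member has a special point, and no point other than $v$ is heavy. The special point of each member must then be $v$. So $\mathcal F$ is contained in the star at $v$, and equals it because the two have the same size. Conversely, every star attains the bound. ∎

## 3. The special case of (EKR)

Step 3 of Lemma 1 uses only the following statement, with $W=V/p$, $U=(A+p)/p$ and $r=k-1$. A reader content to quote (EKR) may skip it.

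**Proposition.** *Let $U\subseteq W$ be vector spaces over $\mathbb F_q$ with $\dim U=r+1$ and $\dim W=m\ge2r\ge 2$. Let $\mathcal G$ be a family of $r$-spaces of $W$ such that $G\cap G'\cap U\ne0$ for all $G,G'\in\mathcal G$, not necessarily distinct. Then $|\mathcal G|\le\binom{m-1}{r-1}_q$.*

*Proof.* We use induction on $m$. If $m=2r$, identify $W$ with $\mathbb F_{q^r}^2$. Its one-dimensional $\mathbb F_{q^r}$-subspaces form a collection of $q^r+1$ spaces of dimension $r$ over $\mathbb F_q$, with pairwise zero intersections. The image of this collection under any element of $\mathrm{GL}_{2r}(\mathbb F_q)$ contains at most one member of $\mathcal G$. Averaging over this group gives
$$|\mathcal G|\le\frac1{q^r+1}\binom{2r}{r}_q=\binom{2r-1}{r-1}_q.$$

Now let $m>2r$. If some member meets $U$ in just a point, then all members contain that point, and we are done. Otherwise $\dim(G+U)\le2r-1$ for every $G\in\mathcal G$. There are $[m-r-1]\le q^{m-r-1}$ hyperplanes of $W$ containing $U$, and each $G$ lies in at least $[m-2r+1]\ge q^{m-2r}$ of them. By induction, each of these hyperplanes contains at most $\binom{m-2}{r-1}_q$ members. Hence
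$$|\mathcal G|\le q^{r-1}\binom{m-2}{r-1}_q\le\frac{[m-1]}{[m-r]}\binom{m-2}{r-1}_q=\binom{m-1}{r-1}_q.\qquad∎$$

**Remark.** The hypothesis $n\ge2k-1$ in the Theorem cannot be weakened to $n\ge 2k-2$ for all $k$. If $(n,k)=(4,3)$, any two $3$-spaces meet in dimension at least $2$. So the family of all $3$-spaces has no covering triple, and it is larger than a star.
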